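\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[round, authoryear]{natbib}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand \mbP {\mathbf{P}}
\newcommand \mbE {\mathbf{E}}
\newcommand \mbQ {\mathbf{Q}}
\newcommand \EQ {\mathbf{E}_{\mathbf{Q}}}
\newcommand \R {\mathbb{R}}
\newcommand \C {\mathbb{C}}
\newcommand \T {\mathbb{T}}
\newcommand \nn {\mathbf{n}}
\newcommand \ve {\varepsilon}
\newcommand \mcT {\mathcal{T}}
\newcommand \Tf {T_{\mathrm{first}}}
\newcommand \Tl {T_{\mathrm{last}}}

\begin{document}

\begin{center}
\textbf{MULTIPLE MERGERS IN TWO-DIMENSIONAL POPULATIONS\\ RECOLONIZED BY LOCAL DISPERSAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
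\end{center}
\bigskip

\begin{abstract}
Mass extinctions are known to produce genealogies with multiple mergers if the vacant habitat is assumed to be repopulated from a few sources. We show that in two dimensions this assumption can be replaced by ordinary recolonization from the margin of the affected region. Each recolonization then has many sources, but successive ones focus ancestral lineages onto a single point. We first consider an island model with $D$ demes in which a mass extinction is a run of a geometric number of circular disturbances. For every value of the geometric parameter, the probability that lineages are gathered into common demes is asymptotic to a multiple of $D^{-\kappa/2}$, with an explicit exponent $\kappa\in(0,1)$, and the genealogy converges to a $\Xi$-coalescent in which every type of merger has positive rate. We then consider a torus of side $L$ subject to convex disturbances with an arbitrary isotropic law, each recolonized by a nearest-neighbour growth process. If residents are displaced slowly, a sample finds its common ancestor after a time of order $\log L$ and its genealogy is asymptotically a star. Neither model has long-distance colonists, skewed fecundity or a severe reduction in population size.
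\end{abstract}

\section{Introduction}
This paper concerns the genealogy of a sample from a population in which large regions are repeatedly emptied and then recolonized. \citet{TV2009} proved that such mass extinctions lead to coalescents with simultaneous multiple mergers, provided that all vacant demes are repopulated from a bounded number of source demes. This restriction is an assumption of their model. They name the lack of a biological mechanism for it as a weakness of their work, and remark that a realistic mechanism compatible with their framework seems hard to find. The candidates they list are a one-dimensional habitat, a fractal habitat, and recolonization by a few long-distance migrants. The most common situation, a two-dimensional habitat with local dispersal, looks unpromising, because a vacant region is then refilled from its entire perimeter.

We show that this situation does produce multiple mergers. The cause is not any one recolonization, but the composition of several. We prove this in two settings. The first is the island model, where we derive the rates at which lineages are gathered instead of postulating them. The second is a spatial model in which colonists advance from one site to a neighbouring one. There the effect takes its most extreme form: all the lineages of a sample merge at essentially the same time, and that time is logarithmic in the size of the habitat.

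\subsection{A disc recolonized from its margin}\label{first example}
Suppose that a disc of radius $R$ is emptied and that the survivors advance into it at constant speed. Backwards in time, a lineage inside the disc jumps radially to its boundary. Consider two nearby lineages at distance $\rho$ from the centre, and let $\theta$ be the angle between their separation and the tangent to the circle. The radial part of the separation is erased and the tangential part is stretched, so that their distance is multiplied by
\begin{equation}\label{stretch}
S=\frac{R}{\rho}\,|\cos\theta|.
\end{equation}
If the disc is placed uniformly at random and covers the lineages, the two factors are independent, $\mbE\log(R/\rho)=1/2$ and $\mbE\log|\cos\theta|=-\log 2$. Since $1/2<\log 2$, repeated disturbances draw nearby lineages together at an exponential rate.

A second feature explains why the mergers are multiple. After one disturbance, a small group of lineages lies on a short arc, which is almost a straight line. Later disturbances therefore multiply all the distances within the group by almost the same factor. A sequence of disturbances that brings two lineages together will bring the others with them.

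\subsection{Sources of multiple mergers}
A $\Xi$-coalescent \citep{MS2001,SCH2000} is an exchangeable, sampling consistent Markov process of partitions in which several groups of lineages may merge at once. Such processes, and their special cases with one merger at a time, have been derived from skewed offspring distributions \citep{SCH2003,EW2006}, selective sweeps \citep{DS2005} and severe bottlenecks \citep{BBMST2009,GMS2022,DEKW2025}. \citet{BHK2021} find them at the front of some travelling waves.

In spatial populations with local reproduction the usual limit is Kingman's coalescent. On a two-dimensional torus of side $L$ it appears on the time scale $L^2\log L$ \citep{COX1989}. It is also the limit in the island model with local extinctions \citep{WAK2004}. \citet{BEV2010} obtain multiple mergers in a spatial continuum by adding large extinction events, each of which is assumed to be recolonized by a single parent. Our second model is theirs, with this assumption replaced by a growth process. We know of no earlier derivation of multiple mergers from local recolonization in two dimensions.

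The effect of a \emph{single} expansion has been studied extensively, for instance by \citet{HN2010}. The picture in which lineages follow rays normal to the front is used by \citet{MMN2015} and \citet{BEL2018}.

\subsection{Synchronization}
The convergence of trajectories under a common sequence of random maps is a classical phenomenon \citep{BAX1991,DF1999,WM2003}. A Lyapunov exponent made of a curvature term and a $\log|\cos\theta|$ term occurs in the work of \citet{BCJ2006} on reflected Brownian motions. Our first theorem combines the linearization used in stable manifold theorems with the change of measure by which \citet{KES1973} and \citet{GOL1991} obtain power tails for random recursions.

The second theorem needs a different argument. A growth process follows the rays only up to random fluctuations, whose order of magnitude is not known, and lineages must be followed through the scale of these fluctuations down to the scale of single sites. We use the fact that the routes of colonists cannot cross. The founders are therefore arranged in the same order as their descendants, which gives a contraction estimate at all scales at once. The straightness of routes that we need is proved by the method of \citet{NEW1995} and \citet{HN2001}.

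\subsection{Framework and main results}
Let $\T_L=(\R/L\mathbb{Z})^2$, and write $|x-y|$ for distance on $\T_L$ as well as in the plane.

\begin{defi}
Fix a probability law on the nonempty open convex subsets of $\R^2$ of diameter at most $1/4$, and let $a$ be their mean area. A \textbf{disturbance} $\Omega\subset\T_L$ is obtained by drawing a set from this law, dilating it by $L$, and applying a uniform rotation and a uniform translation. We write $u(x)$ for the distance from $x$ to the complement of $\Omega$, and $\phi(x)$ for the nearest point of that complement.
\end{defi}

For fixed $x$, the point $\phi(x)$ is almost surely unique, and $\mbP[x\in\Omega]=a$.

\paragraph{The island model.}
Let $D$ be a perfect square, and divide $\T_1$ into $D$ equal squares, each occupied by a deme of $N$ individuals. Each individual gives birth at rate $1$. With probability $1-m$ the offspring stays in its deme, and with probability $m\in(0,1)$ it moves to a uniformly chosen deme. It replaces a uniformly chosen resident there.

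Take the disturbances to be discs of radius $R\leq 1/8$, so that $a=\pi R^2$, and fix $p\in(0,1)$. A \textbf{mass extinction} is a run of $M$ independent disturbances, where $\mbP[M=k]=(1-p)p^{k-1}$ for $k\geq1$. After each of them, every vacant location is recolonized from the nearest survivor. If $\phi_1,\phi_2,\ldots$ are the corresponding maps, most recent first, the occupant of $x$ descends from the location $\Phi_M(x)$, where $\Phi_k=\phi_k\circ\cdots\circ\phi_1$. Accordingly, at a mass extinction each individual independently picks a uniform point $x$ of its square, and then a uniform parent in the deme containing $\Phi_M(x)$. The whole run is instantaneous.

\begin{theo}\label{theo xi}
Let $\kappa$ be the unique solution in $(0,1)$ of
\begin{equation}\label{kappa}
\frac{2\,\Gamma\big(\frac{1-\kappa}{2}\big)}{(2+\kappa)\sqrt{\pi}\;\Gamma\big(1-\frac{\kappa}{2}\big)}=1+\frac{1-p}{ap}.
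\end{equation}

(a) Let $U^1,\ldots,U^n$ be independent and uniform on $\T_1$, and let $\xi$ be a partition of $\{1,\ldots,n\}$ other than the partition into singletons. As $D\to\infty$,
$$D^{\kappa/2}\;\mbP\big[\Phi_M(U^1),\ldots,\Phi_M(U^n)\mbox{ are grouped into demes according to }\xi\big]\longrightarrow\lambda^g(\xi),$$
where $\lambda^g(\xi)\in(0,\infty)$ is given by (\ref{formula}) below.

(b) Suppose that mass extinctions occur at rate $\beta D^{\kappa/2-1}$, with $\beta>0$. With time measured in units of $D$, the finite-dimensional distributions of the genealogy of $n$ individuals sampled from distinct demes converge to those of a $\Xi$-coalescent. In this coalescent, every pattern of simultaneous multiple mergers has positive rate.
\end{theo}

\paragraph{The spatial model.}
We now work on $\T_L$ and describe recolonization at the scale of individual sites. To each disturbance we attach an independent Poisson process of \textbf{sites} of intensity $1$ in the plane, together with its Delaunay triangulation. Each edge has a passage time. The passage times are either independent mean-one exponentials (Richardson's model, in which an occupied site colonizes each vacant neighbour at rate $1$), or the squared lengths of the edges \citep{HN2001}. Our results hold for both choices.

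The sites outside $\Omega$ are occupied, and a site in $\Omega$ is colonized along the fastest path joining it to them. We call this path, followed from the site and stopped when it reaches $\partial\Omega$, the \textbf{route} of the site. The survivor living at the end of the route is its \textbf{founder}. A point $x\in\Omega$ has the route and the founder of its nearest site $v(x)$, and $F(x)\in\partial\Omega$ denotes the location of this founder. If $v(x)\notin\Omega$, we let $F(x)$ be the point where the segment $[x,v(x)]$ meets $\partial\Omega$. For $x\notin\Omega$, we put $F(x)=x$.

Disturbances occur at rate $1$, and recolonization is instantaneous. Backwards in time, a disturbance moves each lineage from $x$ to $F(x)$, and lineages that land on the same point merge. Between disturbances the population evolves through the small events of \citet{BEV2010}. Discs of radius $1$ fall with intensity $\lambda_L\,dt\,dx$, where $\lambda_L\geq0$. Each lineage in the disc is affected independently with a fixed probability $\upsilon\in(0,1]$, and the affected lineages merge and move to a uniform point of the disc. We assume that
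$$b\equiv\limsup_{L\to\infty}\frac{\log(2+\lambda_L)}{\log L}<2,$$
so that these events do not mix the whole habitat between two disturbances.

\begin{theo}\label{theo star}
Fix $n\geq2$ and $d_0>0$, and sample $n$ individuals at mutual distances at least $d_0L$. Let $\Tf$ be the time of the first merger in their genealogy, and $\Tl$ the time to their most recent common ancestor. There are constants $c,C>0$, depending only on the law of the shapes, on $\upsilon$ and on the choice of passage times, such that:

(a) $\mbE\big[(\Tl-C\log L)^+\big]\leq Cn^2\log(2+\lambda_L)$ for large $L$;

(b) $\mbP\big[\Tf\geq c(2-b)\log L\big]\to1$ as $L\to\infty$;

(c) $\displaystyle\limsup_{L\to\infty}\mbE[\Tl-\Tf]/\log L\leq Cn^3b$.

\noindent In particular, if $\lambda_L=L^{o(1)}$, then $\Tl$ is of order $\log L$ and $\Tf/\Tl\to1$ in probability: the genealogy is asymptotically a star.
\end{theo}

Section \ref{section single} analyses one disturbance. Theorem \ref{theo xi} is proved in Section \ref{section xi}, which uses only Lemmas \ref{lower} and \ref{push} from it. Theorem \ref{theo star} is proved in Section \ref{section star}. Section \ref{section example} gives some numerical values and discusses the limits of the results. Throughout, $c$ and $C$ denote positive constants that may change from line to line and do not depend on $L$ or $D$.

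\section{The effect of a single disturbance}\label{section single}
Since $\Omega$ has diameter at most $L/4$, we can treat it as a subset of the plane, which we identify with $\C$.

\subsection{Nearest survivors}
For $x\in\Omega$, let $\nn(x)=(\phi(x)-x)/u(x)$ and $\tau(x)=i\,\nn(x)$. The line through $\phi(x)$ with direction $\tau(x)$ supports $\Omega$. By isotropy, for fixed $x$ the vector $\nn(x)$ is uniform on the unit circle, conditionally on $u(x)>0$ and on the value of $u(x)$.

\begin{lemm}\label{lower}
For all $x\neq y$ in $\T_L$ and $t>0$, $\ \mbP\big[|\phi(x)-\phi(y)|<t|x-y|\big]\leq Ct$.
\end{lemm}
\begin{proof}
We first work in the plane. Let $x,y\in\Omega$, and write $\nn=\nn(x)$ and $\nn'=\nn(y)$. The point $x+u(x)\nn'$ lies in $\overline\Omega$, and hence behind the supporting line at $\phi(y)$. This gives $u(x)(1-\nn\cdot\nn')\leq\nn'\cdot(\phi(y)-\phi(x))$. Adding the symmetric inequality, we obtain
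\begin{equation}\label{normals}
\big(u(x)+u(y)\big)\,|\nn-\nn'|\leq2\,|\phi(x)-\phi(y)|.
\end{equation}
The same proof applies if $y\in\partial\Omega$ and $\nn'$ is any outer unit normal at $y$. Since $y=\phi(y)-u(y)\nn'$, it follows that
$$|\tau(x)\cdot(y-x)|\leq3\,|\phi(x)-\phi(y)|.$$
This is also true for $y\notin\Omega$, because then $\phi(y)=y$.

On the torus, suppose that $x\in\Omega$, and choose the lift of $y$ that realizes the distance between $\phi(x)$ and $\phi(y)$. If it lies in another lift of $\Omega$, this distance is at least $3L/4$. Otherwise the last inequality applies. Only boundedly many lifts of $y$ are possible, and $\tau(x)$ is uniform, so the bound follows. The case $y\in\Omega$ is symmetric, and if neither point is in $\Omega$ nothing moves.
\end{proof}

\begin{lemm}\label{push}
For $\ve\in(0,1/2)$ there is $c(\ve)>0$ with the following property. If $|x-y|\geq\ve L$, then with probability at least $c(\ve)$, the set $\Omega$ misses $B(y,\ve L/2)$ and $|\phi(x)-y|\leq|x-y|-c(\ve)L$.
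\end{lemm}
\begin{proof}
Choose $s<\ve/10$ such that $\mbP[sL<u(x)<2sL]>0$. On this event, require also that $\nn(x)$ make an angle less than $1/10$ with the shortest vector from $x$ to $y$. The ball then lies beyond the supporting line at $\phi(x)$, its other lifts are further than $L/4$ from $x$, and $|\phi(x)-y|\leq|x-y|-0.9\,u(x)$.
\end{proof}

Let $\ve_1\leq1/128$ be a small constant. From now on in this section, $\ve\leq\ve_1$.

\begin{defi}
A point $x\in\Omega$ is \textbf{$\ve$-good} if $u(x)\geq\ve L$ and the unit vectors from $x$ to the points $z\notin\Omega$ with $|z-x|\leq u(x)+\ve^4L$ are all within $\ve$ of one another.
\end{defi}

\begin{lemm}\label{good}
The points of $\Omega$ that are not $\ve$-good have area at most $C\ve L^2$.
\end{lemm}
\begin{proof}
The set $\{0<u<\ve L\}$ has area at most $\ve L$ times the perimeter. Let $\bar u$ be the signed distance to $\partial\Omega$, which is concave and $1$-Lipschitz on $\R^2$. Put $h=\ve^2L/8$, and for each coordinate vector $e$ let
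$$\Delta_e(x)=2\bar u(x)-\bar u(x+he)-\bar u(x-he)\geq0.$$
The integral of $\Delta_e$ along a line parallel to $e$ is at most $2h^2$, so $\int_\Omega\Delta_e\leq h^2L$.

If $z$ is as in the definition, in the direction $w$ from $x$, then
$$\bar u(x\pm he)\leq|z-x\mp he|\leq u(x)+\ve^4L\mp h\,w\cdot e+\frac{h^2}{2u(x)}.$$
Thus, if $u(x)\geq\ve L$, any two such directions $w,w'$ satisfy
$$|w-w'|\leq\frac1h\sum_e\Delta_e(x)+\frac{4\ve^4L}{h}+\frac{2h}{\ve L}\leq\frac1h\sum_e\Delta_e(x)+\frac\ve2.$$
Markov's inequality completes the proof.
\end{proof}

Suppose that $x$ is $\ve$-good, that $|y-x|\leq\ve^5L$, and that $z\notin\Omega$ satisfies $|z-y|\leq u(y)+\ve^5L$. Then $|z-x|\leq u(x)+\ve^4L$, and therefore
\begin{equation}\label{near}
\Big|\frac{z-y}{|z-y|}-\nn(x)\Big|\leq2\ve\qquad\mbox{and}\qquad|z-\phi(x)|\leq2\ve u(x).
\end{equation}
In particular $|\nn(y)-\nn(x)|\leq2\ve$. Since $\nabla u=-\nn$ almost everywhere, the level curves of $u$ in $B(x,\ve^5L)$ are graphs over the direction $\tau(x)$ with slope at most $3\ve$.

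\subsection{The routes of colonists}
Let $\mcT(x,y)$ be the smallest passage time of a path from $v(x)$ to $v(y)$. We use one result from first-passage percolation. There is $\mu_0\in(0,\infty)$ such that, for every $j$ and for $x$ at integer distance from the origin,
\begin{equation}\label{concentration}
\mbP\big[\,|\mcT(0,x)-\mu_0|x||>|x|^{0.7}\big]=O(|x|^{-j})\qquad\mbox{as }|x|\to\infty.
\end{equation}
For exponential passage times this follows from Theorem 1 and Corollary 2 of \citet{PIM2011}. For squared lengths it follows from Theorem 2.2 of \citet{HN2001}; they allow edges between all pairs of sites, but fastest paths use only Delaunay edges. We rescale the passage times so that $\mu_0=1$.

Fix a large integer $K_0$. Let $K(x)$ be the smallest integer $K\geq K_0$ such that the following hold for every $r\geq K$, balls being closed:
\begin{itemize}
\item[(R1)] every point of $B(x,r)$ is within $r^{3/4}$ of a site, and every edge meeting $B(x,r)$ has length at most $r^{3/4}$;
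\item[(R2)] $|\mcT(y,y')-|y-y'||\leq r^{3/4}$ for all $y,y'\in B(x,r)$.
\end{itemize}

\begin{lemm}\label{scale}
For every $j$, $\ \mbP[K(x)>r]=O(r^{-j})$.
\end{lemm}
\begin{proof}
It is enough to check (R1) and (R2) for dyadic $r$, with the exponent $0.72$ in place of $3/4$. Each Delaunay edge is a chord of a disc with no site in its interior. A failure of (R1) thus requires an empty disc of diameter $r^{0.72}$ in $B(x,2r)$, which has probability $O(r^{-j})$.

The variable $\sup_{|y|\leq2}\mcT(0,y)$ has moments of all orders, since it is at most the total passage time of the edges between sites whose Voronoi cells meet $B(0,2)$. Hence, outside an event of probability $O(r^{-j})$, we have $\mcT(y,y')\leq r^{0.1}$ whenever $y,y'\in B(x,2r)$ and $|y-y'|\leq1$. This deals with pairs at distance at most $2\sqrt r$. It also reduces the other pairs to $O(r^4)$ fixed pairs at integer distances, to which we apply (\ref{concentration}).
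\end{proof}

\begin{lemm}\label{straight}
For $x\in\Omega$ we have $|F(x)-x|\leq u(x)+C\max(u(x),K(x))^{3/4}$. If $z$ is on the route of $x$ and $|z-x|\geq K(x)$, then the unit vectors from $x$ to $z$ and to $F(x)$ differ by at most $C|z-x|^{-1/8}$.
\end{lemm}
\begin{proof}
Let $r=\max(u(x),K(x))$ and $y=\phi(x)+2(2r)^{3/4}\nn(x)$. By (R1) and convexity, $v(y)\notin\Omega$. Every site on the fastest path from $v(x)$ to the outside is therefore reached in time at most $\mcT(x,y)\leq u(x)+Cr^{3/4}$. By (R2), it lies within $u(x)+Cr^{3/4}$ of $x$. This proves the first claim, which is immediate if $v(x)\notin\Omega$.

If $z$ precedes $z'$ on the route and $r=\max(|z-x|,|z'-x|,K(x))$, then
\begin{equation}\label{additive}
|z-x|+|z'-z|\leq|z'-x|+Cr^{3/4}.
\end{equation}
For sites, this follows from (R2) and $\mcT(x,z)+\mcT(z,z')=\mcT(x,z')$. It extends to points on edges by (R1).

Suppose that $|z-x|\geq K(x)$. Then (\ref{additive}) gives $|z'-x|\geq|z-x|/2$, since $K_0$ is large. If also $|z'-x|\leq2|z-x|$, let $\theta$ be the angle between $z-x$ and $z'-x$. We have $|z'-z|\geq|z'-x|-|z-x|\cos\theta$, so (\ref{additive}) gives $\theta\leq C|z-x|^{-1/8}$. Now follow the route from $z$ through the successive first points at which the distance to $x$ has doubled, and then to $F(x)$. Summing the angles proves the second claim.
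\end{proof}

For the rest of this section $L$ is large and $L^{-1/25}\leq\ve\leq\ve_1$, so that $\ve^5L\geq L^{4/5}$. By Lemma \ref{straight}, (\ref{near}) applies to $z=F(y)$ whenever $K(y)\leq L$. Together with Lemmas \ref{good} and \ref{scale}, this gives, for every $x\in\T_L$,
\begin{equation}\label{hydro}
\mbP\big[|F(x)-\phi(x)|>L^{24/25}\big]\leq CL^{-1/25}.
\end{equation}
Thus the nearest survivor rule of the island model is the large scale limit of the growth process.

Suppose next that $x$ is $\ve$-good, that $y,y'\in B(x,\ve^5L)$, and that $K(y),K(y')\leq L$. By (\ref{normals}) and (\ref{near}), the outer normals at $F(y)$ and $F(y')$ are within $4\ve$ of $\nn(x)$. Each of these two points lies behind the supporting line at the other, and so
\begin{equation}\label{chord}
|F(y)-F(y')|\leq\ve L\qquad\mbox{and}\qquad|\nn(x)\cdot(F(y)-F(y'))|\leq4\ve\,|F(y)-F(y')|.
\end{equation}

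\subsection{The order of the founders}
Let $s_*$ be the inradius of $\Omega$. For $0<s<s_*$, let $C_s=\{u\geq s\}$, which is convex, and let $\ell(s)$ be its perimeter. Let $\ell(0)$ be the perimeter of $\Omega$. The \textbf{exit point} from $C_s$ of a route that meets $C_s$ is its last point in $C_s$. Fastest paths are unique and edges meet only at sites, so two routes that meet coincide from then on.

\begin{lemm}\label{measure}
There is a measure $\omega_s$ on $\partial C_s$, of total mass at most $\ell(0)$, such that any two routes whose exit points lie in an arc $A$ of $\partial C_s$ have founders at distance at most $\omega_s(A)$.
\end{lemm}
\begin{proof}
List the finitely many exit points $z_1,z_2,\ldots$ in cyclic order, and let $f_1,f_2,\ldots$ be their founders. The parts of the routes beyond their exit points form disjoint trees in the annulus between $\partial C_s$ and $\partial\Omega$, one for each founder.

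If $f_i=f_j$, the path from $z_i$ to $z_j$ in their tree encloses, together with one of the two arcs between these points, a region from which no other tree can reach $\partial\Omega$. The exit points of each tree are therefore consecutive. Disjoint crossings of an annulus have the same cyclic order at both ends, so $f_1,f_2,\ldots$ go once around $\partial\Omega$ in order. Take $\omega_s=\sum_i|f_{i+1}-f_i|\,\delta_{z_i}$.
\end{proof}

\begin{lemm}\label{exit}
Let $x$ be $\ve$-good, let $4(|y-x|+K(y))\leq H\leq\ve^5L/10$, and put $\alpha=\ve+H^{-1/8}$. Then the route of $y$ meets $C_{u(x)-H}$. The counterclockwise arc length from $x+H\nn(x)$ to its exit point is $\tau(x)\cdot(y-x)+O(\alpha H)$.
\end{lemm}
\begin{proof}
Write $\nn=\nn(x)$ and $\tau=\tau(x)$. The route starts within $H/4$ of $x$, so it has an exit point $z$. Since $u$ is $1$-Lipschitz, $|z-y|\geq3H/4\geq K(y)$. By Lemma \ref{straight} and (\ref{near}), the direction of $z-y$ is within $C\alpha$ of $\nn$. Note that $\alpha$ is small, because $\ve_1$ is small and $K_0$ is large.

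The function $u$ is concave on $\Omega$, so $u(z)\leq u(x)-\nn\cdot(z-x)$, that is, $\nn\cdot(z-x)\leq H$. It follows that $|z-y|\leq2H$ and $|\tau\cdot(z-y)|\leq C\alpha H$. Both $z$ and $x+H\nn$ lie on $\partial C_{u(x)-H}$, which is a graph of slope at most $3\ve$ in $B(x,\ve^5L)$. This gives the result.
\end{proof}

\begin{lemm}\label{order}
Let $x$ be $\ve$-good, and suppose that $\delta=|y-x|$ satisfies $\max(K(x),K(y))\leq\delta\leq\ve^5L/80$. If $|\tau(x)\cdot(y-x)|\geq C(\ve+\delta^{-1/8})\delta$, then either $F(y)=F(x)$, or $\tau(x)\cdot(F(y)-F(x))$ has the sign of $\tau(x)\cdot(y-x)$.
\end{lemm}
\begin{proof}
Say that the sign is positive, and apply Lemma \ref{exit} with $H=8\delta$ to both points. The exit point of $y$ lies a short distance counterclockwise from that of $x$. Beyond their exit points, Lemma \ref{straight} confines both routes to the half-plane $\{z:\nn(x)\cdot(z-x)>0\}$.

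If $F(x)\neq F(y)$, these two parts of routes and the ray from $x$ in the direction $-\nn(x)$ are three disjoint crossings of the annulus. Hence the polar angle of $F(y)$ about $x$, measured from $\nn(x)$, is larger than that of $F(x)$. By (\ref{near}) both angles are $O(\ve)$, and by (\ref{chord}) the vector $F(y)-F(x)$ is almost parallel to $\pm\tau(x)$. The sign must then be $+$.
\end{proof}

\subsection{Contraction at all scales}
\begin{prop}\label{contraction}
There are $q\in(0,1/25)$ and $\ve_0>0$ such that, for large $L$ and $|x-y|\leq2\ve_0L$,
$$\mbE\,|F(x)-F(y)|^q\leq(1-c)\,|x-y|^q+C.$$
\end{prop}
\begin{proof}
We start with a geometric inequality. Concavity of $u$ gives $(1-t)C_s+tC_{s'}\subset C_{(1-t)s+ts'}$. Perimeter is monotone and Minkowski additive on planar convex sets, so $\ell$ is concave and nonincreasing. The length $\Lambda(t)$ of $\{s<s_*:\ell(s)>t\,\ell(0)\}$ is then concave on $(0,1)$, and so $\Lambda(t)/(1-t)$ is nondecreasing. By Chebyshev's integral inequality with the weight $1-t$,
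$$\frac{\int_0^1t^{-q}\Lambda(t)\,dt}{\int_0^1\Lambda(t)\,dt}\leq\frac{\int_0^1t^{-q}(1-t)\,dt}{\int_0^1(1-t)\,dt}=\frac{2}{(1-q)(2-q)}.$$
Since $\int_0^{s_*}\ell(s)\,ds$ is the area $|\Omega|$, this can be rewritten as
\begin{equation}\label{perimeter}
\int_0^{s_*}\ell(s)^{1-q}\ell(0)^q\,ds\leq\frac{2}{2-q}\,|\Omega|,\qquad0<q<1.
\end{equation}
Concavity also gives $s_*\ell(0)\leq2|\Omega|$. For $\theta$ uniform, the function $\Theta(q)=\frac{2}{2-q}\mbE|\cos\theta|^q$ has $\Theta(0)=1$ and $\Theta'(0)=\frac12-\log2<0$. We fix $q\in(0,1/25)$ with $\Theta(q)<1$.

Put $\delta=|x-y|$, $\ve=\max(L^{-1/25},(\delta/L)^{1/10})$ and $K=\max(K(x),K(y))$. We may regard $\Omega$ as fixed and $x$ as having density $L^{-2}$. The angle $\theta$ between $y-x$ and $\tau(x)$ is then uniform and independent of $x$, and the sites and passage times are independent of both.

The event that neither point is in $\Omega$ contributes at most $(1-a)\delta^q$. If $x\notin\Omega$ and $y\in\Omega$, then $y$ is not $\ve$-good. So the event that one of the points is in $\Omega$, and that either $x$ is not $\ve$-good or $K>\sqrt L$, has probability at most $C\ve$. It contributes at most
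\begin{equation}\label{bad part}
C\ve L^q\leq C+C(\delta/L)^{1/10-q}\,\delta^q.
\end{equation}

It remains to treat the event $G$ that $x$ is $\ve$-good and $K\leq\sqrt L$. Let $\bar\delta=\max(\delta,K_1)$, where $K_1$ is a large constant, and let $H_j=2^{j+3}\bar\delta$. Define $G_0=G\cap\{K\leq\bar\delta\}$ and $G_j=G\cap\{2^{j-1}\bar\delta<K\leq2^j\bar\delta\}$ for $j\geq1$. If $\ve_0$ is small, Lemma \ref{exit} applies on $G_j$, with $H=H_j$, to both $x$ and $y$. By Lemma \ref{measure}, on $G_j$ we have
$$|F(x)-F(y)|\leq W_j(x)\equiv\omega_{u(x)-H_j}\big(x+H_j\nn(x)+I_j\big).$$
Here $z+I$ is the arc of points whose arc length from $z$ lies in $I$, and $I_j$ is an interval that depends on $\theta$ but not on $x$, of length
$$|I_j|=\delta|\cos\theta|+C(\ve+H_j^{-1/8})H_j.$$
We set $W_j(x)=0$ if $u(x)\leq H_j$.

The map $x\mapsto x+H_j\nn(x)$ sends $\partial C_s$ into $\partial C_{s-H_j}$. Its inverse is the nearest point projection onto the convex set $C_s$, which is $1$-Lipschitz. The image of arc length under the map is therefore at most arc length, and Fubini's theorem gives the key estimate
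\begin{equation}\label{key}
\int_{\partial C_s}W_j(x)\,dx\leq|I_j|\,\ell(0).
\end{equation}
By Jensen's inequality, $\int_{\partial C_s}W_0^q\,dx\leq|I_0|^q\,\ell(s)^{1-q}\ell(0)^q$. We integrate over $s$, use (\ref{perimeter}), and average over $\theta$ and over the shape. The contribution of $G_0$ is at most
$$a\,\bar\delta^{\,q}\,\frac{2}{2-q}\,\mbE\big[\big(|\cos\theta|+C\ve+CK_1^{-1/8}\big)^q\big].$$
If $K_1$ is large and $\ve_0$ is small, this is at most $a\,\frac{1+\Theta(q)}{2}\,(\delta^q+K_1^q)$.

For $j\geq1$, (\ref{key}) and $s_*\ell(0)\leq2|\Omega|$ give $\mbE W_j\leq CH_j$. By H\"older's inequality and Lemma \ref{scale}, the contribution of $G_j$ is at most $CH_j^q\,\mbP[G_j]^{1-q}\leq C2^{-j}$. We add all the contributions, and take $\ve_0$ small enough to absorb the second term of (\ref{bad part}).
\end{proof}

\section{Convergence to a $\Xi$-coalescent}\label{section xi}
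In this section $L=1$, the disturbances are discs of radius $R$, and $r=D^{-1/2}$ is the side of a deme.

\subsection{A change of measure}
Let $X_k^i=\Phi_k(U^i)$, let $w_k^i\in\C$ be the shortest vector from $X_k^1$ to $X_k^i$, and put $w_k=(w_k^1,\ldots,w_k^n)$. By Lemma \ref{lower} the points remain distinct almost surely. Write $\delta_k=|w_k^2|$ and $e_k=w_k^2/\delta_k$. Let $\mathcal F_k$ be generated by the $U^i$ and the first $k$ discs.

Define $A_k\in\C$ by requiring that the derivative of $\phi_k$ at $X_{k-1}^1$ send $e_{k-1}$ to $A_ke_{k-1}$. If the $k$'th disc misses $X_{k-1}^1$, then $A_k=1$. Otherwise
$$A_k=\frac{R}{\rho_k}\,\cos\theta_k\;e^{i\theta_k},$$
where $\rho_k$ is the distance from $X_{k-1}^1$ to the centre, and $\theta_k$ is the angle from $e_{k-1}$ to $\tau(X_{k-1}^1)$. The $A_k$ are independent and identically distributed, and for $-2<s<1$,
$$\psi(s)\equiv\mbE|A_1|^{-s}=1-a+a\,\frac{2\,\Gamma\big(\frac{1-s}{2}\big)}{(2+s)\sqrt\pi\;\Gamma\big(1-\frac s2\big)}.$$
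This function is convex, with $\psi(0)=1$, $\psi'(0)=a(\log2-\frac12)>0$ and $\psi(1-)=\infty$. Hence there is a unique $\kappa\in(0,1)$ with $p\,\psi(\kappa)=1$, and this equation is (\ref{kappa}).

Put $Z_k=A_1\cdots A_k$, and let $\mbQ$ have density $p^k|Z_k|^{-\kappa}$ with respect to $\mbP$ on $\mathcal F_k$. Under $\mbQ$ the $A_k$ are still independent and identically distributed, and $\EQ\log|A_1|=-\mu$, where $\mu=p\,\psi'(\kappa)>0$. The next two lemmas show that the linearization is accurate under $\mbQ$. We prove them after the theorem.

\begin{lemm}\label{linear}
For each $i\geq2$, the ratio $w_k^i/Z_k$ converges $\mbQ$-almost surely to a limit $W^i\neq0$. Put $W=(0,W^2,\ldots,W^n)$. For distinct real numbers $0=t_1,t_2,\ldots,t_n$, the vector $W/W^2$ lies in any given neighbourhood of $(t_i/t_2)_{i\leq n}$ with positive $\mbQ$-probability.
\end{lemm}

\begin{lemm}\label{moment}
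Let $Y^*=\sup_k|Z_k|/\delta_k$. There is $s>\kappa$ such that $\EQ[(Y^*)^s]<\infty$.
\end{lemm}

\subsection{Proof of Theorem \ref{theo xi}}
\noindent\textit{Proof of part (a).}
By exchangeability we may assume that $1$ and $2$ are in the same block of $\xi$. For $w\in\C^n$, let $g_\xi(w)$ be the probability that the points $V+w^i$, with $V$ uniform on the unit square, are grouped by the unit grid according to $\xi$. This function is Lipschitz. We shall prove that the limit is
\begin{equation}\label{formula}
\lambda^g(\xi)=\frac{1-p}{2\pi p\mu}\int_{\C}|\zeta|^{\kappa-2}\;\EQ\big[g_\xi(\zeta W)\big]\,d\zeta,
\end{equation}
where $d\zeta$ denotes area.

Let $G_k$ be the conditional probability, given $w_k$, that the points $X_k^i$ are grouped according to $\xi$. By translation invariance, $X_k^1$ is uniform and independent of $(w_k,Z_k)$. Thus $G_k=g_\xi(w_k/r)$ if $r$ and all the $|w_k^i|$ are less than $1/4$. Also, $G_k=0$ if $\delta_k>\sqrt2\,r$. The quantity in part (a) equals
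\begin{equation}\label{sum}
r^{-\kappa}\sum_{k\geq1}(1-p)p^{k-1}\,\mbE[G_k]=\frac{1-p}{p}\;\EQ\sum_{k\geq1}\Big|\frac{Z_k}{r}\Big|^\kappa G_k.
\end{equation}

Let $N_j$ be the number of $k$ with $j\leq\log|Z_k/r|<j+1$. Under $\mbQ$, $\log|Z_k|$ is a random walk with negative drift, so all moments of $N_j$ are bounded uniformly in $j$ and $r$. The terms counted by $N_j$ contribute at most $Ce^{\kappa j}$ to (\ref{sum}). They vanish unless $Y^*\geq e^j/\sqrt2$. By H\"older's inequality and Lemma \ref{moment}, they therefore also contribute at most $Ce^{(\kappa-s')j}$ for $j>0$, with some $s'>\kappa$. So (\ref{sum}) is bounded, and the terms with large $|j|$ are negligible uniformly in $r$. It remains to find the limit when each term is multiplied by $\chi(Z_k/r)$, where $\chi$ is continuous with compact support in $\C^*=\C\setminus\{0\}$.

Fix $l$. As $r\to0$, the first index $k$ with $\chi(Z_k/r)\neq0$ tends to infinity, and the number of such indices is bounded in $L^2(\mbQ)$. We may thus discard the terms with $k\leq l$, and replace $G_k$ by $g_\xi\big((Z_k/r)\,w_l/Z_l\big)$ in the others. By Lemma \ref{linear}, the limit superior of the error tends to $0$ as $l\to\infty$.

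Now $(Z_k)$ is a random walk on the group $\C^*\cong\R\times S^1$, and its step law has an absolutely continuous component. The renewal theorem on this group \citep{PS1969} states that, for $f$ continuous with compact support and any $\zeta_0\in\C^*$,
$$\EQ\sum_{k\geq1}f(\zeta_0Z_k/r)\longrightarrow\frac{1}{2\pi\mu}\int_{\C}f(\zeta)\,\frac{d\zeta}{|\zeta|^2}\qquad\mbox{as }r\to0.$$
We apply it conditionally on $\mathcal F_l$, with $f(\zeta)=\chi(\zeta)|\zeta|^\kappa g_\xi(\zeta w_l/Z_l)$, and use bounded convergence. Letting $l\to\infty$ and then $\chi\uparrow1$ gives (\ref{formula}), with a finite value.

To see that $\lambda^g(\xi)>0$, choose the $t_i$ in tight clusters, one for each block of $\xi$, with the clusters far apart. If $W/W^2$ is close to $(t_i/t_2)_{i\leq n}$, then $g_\xi(\zeta W)>0$ for an open set of $\zeta$. This has positive probability by Lemma \ref{linear}.\hfill$\Box$

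\medskip
\noindent\textit{Proof of part (b).}
We first remove the dependence on the positions of the demes. Consider the process in which the demes are permuted uniformly at random at time $0$ and just after each mass extinction. Couple it with the original process by using the same clocks, the same choices within demes, and the same target demes for migrating lineages. After a permutation, the two processes group the lineages in the same way, and they coincide again once every lineage has migrated. The coupling fails only if, before that time, another mass extinction occurs or a lineage lands in one of the at most $2n$ demes initially occupied in either process. This has probability $O(D^{\kappa/2-1})$. The expected number of mass extinctions up to time $tD$ is $O(D^{\kappa/2})$, so the total probability of failure is $O(D^{\kappa-1})$. It tends to $0$ because $\kappa<1$.

In the permuted process, the grouping of lineages into unlabelled demes is Markov. If a mass extinction finds the lineages in distinct demes, their positions are independent and uniform up to an error $O(1/D)$ in total variation. By part (a), on the time scale $D$ they are gathered according to $\xi$ at rate $\beta\lambda^g(\xi)+o(1)$, after which each picks a uniform parent in its deme. Gatherings by migration also have bounded rates on this time scale, and each gathering is resolved in expected time $O(1)$ in the original units. Hence, with probability tending to $1$, no mass extinction before time $tD$ finds two lineages in the same deme, and we may suppress those that do.

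We can now apply Theorem 1.1 and Proposition 2.1 of \citet{TV2009}. They concern Markov genealogies on unlabelled demes in which mergers within demes and moves to empty demes have rates of the form $D\vartheta+\nu+o(1)$, while the rates of gatherings converge. If the limiting rates are exchangeable and sampling consistent, the finite-dimensional distributions converge to those of a $\Xi$-coalescent. In this coalescent each gathering is followed instantaneously by mergers and migrations within the demes concerned, until the remaining lineages occupy distinct demes.

These conditions hold here. In particular, the $\lambda^g(\xi)$ are exchangeable and consistent because they are limits of rescaled probabilities with these properties. Finally, after a gathering according to $\xi$, with positive probability all the lineages in each deme choose the same parent. So every pattern of mergers has positive rate.\hfill$\Box$

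\subsection{Proofs of the lemmas}
Let $d_k$ be the distance from $X_{k-1}^1$ to the union of the centre and the boundary of the $k$'th disc. If $X_{k-1}^1=x$ lies in the disc and $|w|\leq d_k/2$, Taylor's formula gives
\begin{equation}\label{taylor}
\big|\phi_k(x+w)-\phi_k(x)-(R/\rho_k)(\tau(x)\cdot w)\,\tau(x)\big|\leq C|w|^2/\rho_k^2.
\end{equation}

\noindent\textit{Proof of Lemma \ref{linear}.}
Call a configuration $\ve$-\emph{flat} if, for all $i\geq2$, we have $0<|w^i|\leq\ve$ and the lines spanned by $w^i$ and $w^2$ make an angle at most $2\ve/R$. Distinct points on a circle of radius $R$ with all $|w^i|\leq\ve$ form an $\ve$-flat configuration.

For $\gamma>0$, consider the event that for all $k\geq1$,
$$|Z_k|\leq\gamma^{-1}e^{-\mu k/2},\qquad d_k\geq\gamma e^{-\mu k/8},\qquad|\cos\theta_k|\geq\gamma e^{-\mu k/8},$$
the last condition being imposed only when the $k$'th disc covers $X^1_{k-1}$. Under $\mbQ$, the probability that $d_k\leq t$ or $|\cos\theta_k|\leq t$ is at most $Ct^c$. By the law of large numbers and a union bound, we can fix $\gamma$ so that the event has probability at least $1/2$ from every starting configuration.

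On this event, start from an $\ve$-flat configuration, where $\ve$ is much smaller than $\gamma^3$. We show by induction that the configuration at step $k$ is $\ve_k$-flat, with $\ve_k=2\ve|Z_k|$. Since $\ve_{k-1}\leq d_k/2$, the $k$'th disc covers either none of the points or all of them. In the first case nothing changes. In the second, (\ref{taylor}) and flatness give
$$\frac{w_k^i}{A_kw_{k-1}^i}=1+O\Big(\frac{\ve_{k-1}}{d_k|\cos\theta_k|}\Big)=1+O\big(\ve\gamma^{-3}e^{-\mu k/4}\big).$$
These errors are summable, so $|w_k^i|\leq2|Z_k||w_0^i|\leq\ve_k$. The points now lie on a circle of radius $R$, which completes the induction. It follows that $w_k^i/(Z_kw_0^i)$ converges to a limit of the form $1+O(\ve\gamma^{-3})$.

For almost sure convergence it suffices to consider the three points with labels $1$, $2$ and $i$. We claim that from any configuration, an $\ve$-flat one is reached within a bounded number of steps with $\mbQ$-probability bounded below. Let $\ve'$ be a small multiple of $\ve$. Using Lemma \ref{push} repeatedly, bring $X^2$ within $\ve'/10$ of $X^1$ by discs that miss $X^1$. Then bring $X^i$ within $\ve'$ of $X^1$ by discs that miss $B(X^1,\ve'/2)$. Finally, cover all three points by a disc whose centre is at distance between $R/3$ and $2R/3$ from $X^1$. Each of these steps has density at least $p\,3^{-\kappa}$ with respect to $\mbP$, which proves the claim.

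The conditional probability, given $\mathcal F_k$, of convergence to nonzero limits is therefore bounded below uniformly in $k$. By L\'evy's zero-one law, this event has probability $1$. For the last assertion, observe that with positive probability $w_0$ is $\ve$-flat and $w_0/w_0^2$ is as close as we wish to $(t_i/t_2)_{i\leq n}$. We then use the previous estimate with $\ve$ small.\hfill$\Box$

\medskip
\noindent\textit{Proof of Lemma \ref{moment}.}
Let $s_0=(1+\kappa)/2$ and $S=|A_{k+1}|$. We first show that there is $c_0\in(0,\kappa/2)$ such that, for all $s,t\geq0$ with $s+t\leq s_0$,
\begin{equation}\label{one step}
\mbE\Big[S^t\,\big|(\delta_k/\delta_{k+1})^s-S^{-s}\big|\ \Big|\ \mathcal F_k\Big]\leq C\delta_k^{c_0}.
\end{equation}
By Lemma \ref{lower} and (\ref{stretch}), the variable $V=\max(S,1/S,\delta_k/\delta_{k+1})$ has conditional tails $\mbP[V>y\mid\mathcal F_k]\leq C/y$. The integrand is at most $V^{s_0}$, so we may assume that $\delta_k$ is small. The event that $d_{k+1}\leq\delta_k^{1/4}$ or $|\cos\theta_{k+1}|\leq\delta_k^{1/4}$ has probability at most $C\delta_k^{1/4}$. It therefore contributes at most $C\delta_k^{(1-s_0)/4}$. Outside this event, (\ref{taylor}) gives $\delta_{k+1}=S\delta_k(1+O(\delta_k^{1/2}))$. This proves (\ref{one step}).

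Take $t=0$. For any $s\in[0,s_0]$ and $\psi^*>\psi(s)$, we obtain $\mbE[\delta_{k+1}^{-s}\mid\mathcal F_k]\leq\psi^*\delta_k^{-s}+C$. Since $\psi^*>1$ and $\mbE\,\delta_0^{-s}<\infty$, it follows that
\begin{equation}\label{negative}
\limsup_{k\to\infty}\big(\mbE\,\delta_k^{-s}\big)^{1/k}\leq\psi(s).
\end{equation}

Now let $Y_k=|Z_k|/\delta_k$, and take $s$ slightly larger than $\kappa$. By the definition of $\mbQ$ and (\ref{one step}) with $t=s-\kappa$,
$$\EQ\big|Y_{k+1}^s-Y_k^s\big|\leq Cp^k\,\mbE\big[|Z_k|^{s-\kappa}\delta_k^{c_0-s}\big].$$
For conjugate exponents $\nu,\nu'$, H\"older's inequality and (\ref{negative}) bound the exponential growth rate of the right-hand side by
$$p\;\psi\big(-\nu'(s-\kappa)\big)^{1/\nu'}\;\psi\big(\nu(s-c_0)\big)^{1/\nu}.$$
We have $p\,\psi(\kappa-c_0)<1$. Choosing first $\nu$ close to $1$ and then $s$ close to $\kappa$ makes this rate less than $1$. Thus $\EQ[(Y^*)^s]\leq\mbE\,\delta_0^{-s}+\sum_k\EQ|Y_{k+1}^s-Y_k^s|<\infty$.\hfill$\Box$

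\section{Collapse of the genealogy onto a star}\label{section star}
We return to the spatial model, with $L$ large. Going backwards in time, a \textbf{step} consists of a calm period of mean-one exponential length, followed by a disturbance. For lineages started at $x$ and $y$, let $\delta_k$ be their distance after $k$ steps, and let $J(x,y)$ be the number of the step in which they merge.

Put $\sigma=2+\sqrt{\lambda_L}$, so that $\sigma\leq L^{b/2+o(1)}$. During a calm period each lineage performs a centred random walk with bounded jumps. By Doob's inequality, its maximal displacement has second moment at most $C\sigma^2$.

\subsection{Two lineages}
\begin{lemm}\label{drift}
For all starting points and all $k$, $\ \mbE\,\delta_k^q\leq C(e^{-ck}\delta_0^q+\sigma^q)$.
\end{lemm}
\begin{proof}
Let $V(\delta)=\min(\delta,\ve_0L)^q$, which is comparable to $\delta^q$ for $\delta\leq L$. Suppose that $\delta_0\leq\ve_0L$. The calm period takes the distance above $2\ve_0L$ with probability at most $C\sigma^2/L^2$, and $L^q\sigma^2/L^2\leq\sigma^q$. Proposition \ref{contraction} therefore gives
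$$\mbE V(\delta_1)\leq(1-c)V(\delta_0)+C\sigma^q.$$
In particular, $\mbE V(\delta_1)\leq V(\delta_0)+C\sigma^q$ for every $\delta_0$.

Suppose next that $\delta_0>\ve_0L$. By Lemma \ref{push}, (\ref{hydro}) and $\sigma=o(L)$, there is a constant $k_0$ such that, with probability at least $c$, the distance falls below $\ve_0L/2$ within $k_0$ steps. Stopping at that time and then using the previous bound, we find that in both cases
$$\mbE V(\delta_{k_0})\leq(1-c)V(\delta_0)+C\sigma^q.$$
Iterating this inequality proves the lemma.
\end{proof}

\begin{lemm}\label{time}
For all $x,y$, $\ \mbE J(x,y)\leq C\log(\sigma+|x-y|)$.
\end{lemm}
\begin{proof}
We first claim that, for each constant $A$, two lineages at distance at most $A\sigma$ merge in one step with probability at least $c(A)/\log\sigma$.

If $\lambda_L$ is bounded, then with probability bounded below neither lineage moves during the calm period, and the disturbance covers both and gives them the same nearest site in $\Omega$.

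Suppose that $\lambda_L$ is large. Until the lineages are within distance $2$, their difference is a random walk with rate of order $\lambda_L$, whose jumps are isotropic and bounded and have a bounded density. By the local central limit theorem, the expected time that such a walk spends in $B(0,2)$ up to time $1$ is at least $c(A)/\lambda_L$ from our starting point, and at most $C\log\lambda_L/\lambda_L$ from any point. It therefore enters this ball by time $1$ with probability at least $c(A)/\log\lambda_L$. From there, at most two small events merge the lineages within time $1/\lambda_L$, with probability at least $c$. The calm period is longer than $2$ with probability $e^{-2}$, and the claim follows.

Now divide the steps into successive blocks. A block that starts at distance $\delta$ consists of $\lceil C\log(1+\delta/\sigma)\rceil$ steps followed by one more. By Lemma \ref{drift}, the $q$'th moment of the distance is at most $C\sigma^q$ both before and after this last step. Hence, conditionally on the state at the start of a block, the lineages have merged by its end with probability at least $c/\log\sigma$, and the next block has expected length at most $C$. The blocks after the first thus contribute at most $C\sum_{j\geq0}(1-c/\log\sigma)^j\leq C\log\sigma$ to $\mbE J$.
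\end{proof}

\begin{lemm}\label{slow}
Let $\gamma=(2-b)/100$. If $\delta_0\geq L^{1-\gamma}$, then $\mbP[\delta_1<t\delta_0]\leq C(t+L^{-\gamma})$ for all $t>0$.
\end{lemm}
\begin{proof}
Outside an event of probability $CL^{-\gamma}$, the calm period moves each lineage by at most $L^{1-2\gamma}$. By (\ref{hydro}), the same bound holds for the difference between $F$ and $\phi$ at the resulting positions. Since $L^{1-2\gamma}\leq L^{-\gamma}\delta_0$, the result follows from Lemma \ref{lower}.
\end{proof}

\noindent\textit{Proof of parts (a) and (b) of Theorem \ref{theo star}.}
Take $k=\lceil C\log L\rceil$, so that $\mbE\,\delta_k^q\leq C\sigma^q$. By Lemma \ref{time} and Jensen's inequality, $\mbE(J-k)^+\leq C\log\sigma$. Each step lasts an independent mean-one exponential time, and the amount by which the first $k$ steps last longer than $2k$ has bounded mean. Summing over the pairs in the sample gives (a).

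For (b), consider one pair, and let $\eta_k=\min\big(\log^+(\delta_{k-1}/\delta_k),\gamma\log L\big)$ up to and including the first step at which the distance is below $L^{1-\gamma}$. Put $\eta_k=0$ afterwards. By Lemma \ref{slow}, the conditional expectation of $e^{\eta_k/2}$ given the earlier steps is at most a constant $C_1$. If the distance falls below $L^{1-\gamma}$ within $k$ steps, then $\eta_1+\cdots+\eta_k\geq\log(d_0L^\gamma)$. This has probability at most $C_1^k(d_0L^\gamma)^{-1/2}$, which tends to $0$ for $k=\lfloor c\gamma\log L\rfloor$ if $c$ is small. These $k$ steps last at least $k/2$ with probability tending to $1$.\hfill$\Box$

\subsection{Three lineages}
We shall show that a lineage lying between two others merges with each of them essentially no later than they merge with one another. We shall also show that the three merger times have essentially the same mean. Together, these facts force the three times to agree.

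Fix $\eta\in(b/2,1)$. The constants $C$ below do not depend on $\eta$, and $\zeta$ denotes a small positive number. The \textbf{bend} of three distinct nearby points $x_1,x_2,x_3$ is the distance between the unit vectors along $x_2-x_1$ and $x_3-x_2$. We write $J_{ij}=J(x_i,x_j)$.

\begin{lemm}\label{between}
If $x_1,x_2,x_3$ have diameter at most $\zeta L$ and bend at most $\zeta$, then
$$\mbE(J_{12}-J_{13})^+\leq C\big(\eta+\zeta^q+o(1)\big)\log L,$$
uniformly in the starting points.
\end{lemm}
\begin{proof}
Let $k_*$ be the first $k\geq0$ such that, after $k$ steps, one of the three distances is at most $L^\eta$. Let $\Delta_k$ and $B_k$ be the diameter and the bend after $k$ steps. Fix $c_1>0$ smaller than each of $1/25$, $\eta/8$, $(2\eta-b)/3$ and $q(1-b/2)$, and put
$$\ve^{(k)}=\max\big(L^{-c_1},(\Delta_k/L)^{1/10}\big).$$
By Lemma \ref{drift}, $\mbE\,\ve^{(k)}\leq C\zeta^qe^{-ck}+CL^{-c_1}$.

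For $k<k_*$, call step $k+1$ \emph{regular} if the following hold, where $x_1,x_2,x_3$ now denote the positions at the end of its calm period:
\begin{itemize}
\item $\ve^{(k)}\leq\ve_1$ and $B_k\leq1/2$;
\item no lineage moves further than $L^{\eta-c_1}$ during the calm period, and $K(x_i)\leq L^\eta/2$ for each $i$;
\item either $\Omega$ contains none of the $x_i$, or $x_2$ is $\ve^{(k)}$-good and
$$|\tau(x_2)\cdot(x_3-x_2)|\geq(B_k+C_2\,\ve^{(k)})\,|x_3-x_2|.$$
\end{itemize}
Here $C_2$ is a large constant. If $x_2\notin\Omega$ and another of the points is in $\Omega$, then that point is not $\ve^{(k)}$-good. By Lemmas \ref{good} and \ref{scale} and the uniformity of $\tau(x_2)$, the conditional probability that the step is not regular is therefore at most $C(B_k+\ve^{(k)})$.

In a regular step, the calm period changes the bend by at most $C\ve^{(k)}$. If $x_2\notin\Omega$, nothing else happens. If $x_2\in\Omega$, then $\tau(x_2)\cdot(x_2-x_1)$ and $\tau(x_2)\cdot(x_3-x_2)$ have the same sign, and Lemma \ref{order} applies with $x=x_2$ to both $y=x_1$ and $y=x_3$. With (\ref{chord}), it shows that each of $F(x_2)-F(x_1)$ and $F(x_3)-F(x_2)$ is either zero or makes an angle at most $C\ve^{(k)}$ with one and the same vector $\pm\tau(x_2)$. In that case the new bend, if it is defined, is at most $C\ve^{(k)}$. In both cases, the distance between lineages $1$ and $3$ is the largest of the three after the step.

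Let $b_k$ be the expectation of $B_k$ on the event that $k<k_*$ and the first $k$ steps are regular. Since $x_2\in\Omega$ with conditional probability $a$,
$$b_{k+1}\leq(1-a)b_k+C\,\mbE\,\ve^{(k)},\qquad b_0\leq\zeta.$$
Hence the sum of $b_k+\mbE\,\ve^{(k)}$ over $k\leq\log^2L$ is at most $C\zeta^q+o(1)$. Moreover $k_*\leq J_{13}$, so $\mbP[k_*>\log^2L]=o(1)$ by Lemma \ref{time}. All steps up to $k_*$ are thus regular, except on an event of probability $C\zeta^q+o(1)$.

We have $J_{13}\geq k_*$, so $(J_{12}-J_{13})^+\leq J_{12}-k_*$. By Lemma \ref{time}, applied after step $k_*$, the exceptional event contributes at most $C(\zeta^q+o(1))\log L$. Outside it, lineage $2$ is within $L^\eta$ of lineage $i$ after step $k_*$, for $i=1$ or $i=3$. Since $J_{12}\leq\max(J_{13},J_{23})$, in either case $(J_{12}-J_{13})^+\leq J_{i2}-k_*$. The conditional mean of this quantity is at most $C\log(\sigma+L^\eta)\leq C\eta\log L$.
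\end{proof}

Let $f(x,y)=\mbE J(x,y)/\log L$. By Lemma \ref{time}, $f\leq C$.

\begin{lemm}\label{means}
For each $d>0$, uniformly in $x,y$ and in $x',y'$ with $|x'-y'|\geq dL$,
$$f(x,y)\leq f(x',y')+C\eta+o(1).$$
\end{lemm}
\begin{proof}
Suppose first that $|x-y|=|x'-y'|\leq\zeta L$. The dynamics are isotropic as long as the distance is at most $L/4$. The two pairs can therefore be coupled to have the same distance until it first exceeds $L/4$. By Lemma \ref{drift} and the bound on displacements during calm periods, this happens within $\log^2L$ steps with probability at most $C\zeta^q+o(1)$. Lemma \ref{time} then gives
$$|f(x,y)-f(x',y')|\leq C\zeta^q+o(1).$$
Applying Lemma \ref{between} to three collinear points, we deduce that
\begin{equation}\label{monotone}
f(x,y)\leq f(x',y')+C(\eta+\zeta^q)+o(1)\qquad\mbox{if }|x-y|\leq|x'-y'|\leq\zeta L.
\end{equation}

In general, Lemmas \ref{drift} and \ref{slow} give constants $k'$ and $d'>0$ such that, after $k'$ steps, the distance of the second pair lies in $[d'L,\zeta L]$ with probability at least $1-\zeta$. Lemma \ref{drift} then gives a constant $k$ such that, after $k$ steps, the distance of the first pair is at most $d'L$ with probability at least $1-\zeta$. Running a pair for a bounded number of steps changes the mean of $f$ by $o(1)$. So (\ref{monotone}) holds for the original pairs, and we let $\zeta\to0$.
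\end{proof}

\noindent\textit{Proof of part (c) of Theorem \ref{theo star}.}
Take three lineages of the sample. Choose $k_2$ with $(1-a)^{k_2}\leq\zeta$, and let $\ve$ be a small multiple of $\zeta/k_2$. By Lemma \ref{drift}, there is a constant $k_1$ such that, with probability at least $1-\zeta$, the lineages have diameter at most $\ve^5L$ just before each of the disturbances $k_1+1,\ldots,k_1+k_2$. By Lemma \ref{slow}, there is $d>0$ such that, with probability at least $1-\zeta$, their distances remain at least $dL$ up to step $k_1+k_2$.

Except with probability $C\zeta$, one of these disturbances covers lineage $2$, and the first to do so finds it at an $\ve$-good point. By (\ref{chord}), the three lineages then have diameter at most $\zeta L$ and, once they are relabelled in the order of their $\tau$-coordinates, bend at most $\zeta$.

Restart the process from such a configuration. By Lemmas \ref{between} and \ref{means},
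$$\mbE|J_{12}-J_{13}|=2\,\mbE(J_{12}-J_{13})^++\mbE J_{13}-\mbE J_{12}\leq C\big(\eta+\zeta^q+o(1)\big)\log L.$$
By symmetry, the same bound holds for $\mbE|J_{23}-J_{13}|$. The exceptional event contributes at most $C\zeta\log L+O(1)$, by Lemma \ref{time}. Letting $\zeta\to0$, we see that for any three lineages of the sample, the range of the three merger steps has mean at most $(C\eta+o(1))\log L$.

Any two pairs in the sample either share a lineage or both share one with a third pair. It follows that
$$\mbE\big[\max_{i\neq j}J_{ij}-\min_{i\neq j}J_{ij}\big]\leq Cn^3(\eta+o(1))\log L.$$
The mean number of disturbances up to a stopping time equals the mean of that time, so the left-hand side differs from $\mbE[\Tl-\Tf]$ by at most $1$. We conclude by letting $\eta\downarrow b/2$.\hfill$\Box$

\section{Example}\label{section example}
Consider circular disturbances in the island model. Equation (\ref{kappa}) involves the parameters only through $ap/(1-p)$, the mean number of times that a location is struck after the first disturbance of a run. The exponent $\kappa$ tends to $1$ as this number tends to $0$, is close to $1/2$ when it equals $3$, and tends to $0$ as it grows. The proof shows that the gatherings come from runs of length of order $\log D$. These are rare, but they bring lineages together more often than the short runs do. A geometric law for the number of disturbances is thereby turned into a power law for the number of effective sources, which is of order $D^{\kappa/2}$. Formula (\ref{formula}) describes the outcome: the ancestors lie along a line, at a random scale, and are sorted into demes by the boundaries that this line crosses.

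In the spatial model, suppose that $\lambda_L=L^{o(1)}$ and that neutral mutations fall on the genealogy at a constant rate. For $n\geq3$, the external branches have total length at least $n\Tf$, and the whole tree has length at most $n\Tl$. By Theorem \ref{theo star}, the number of segregating sites is of order $\log L$, and the proportion of them that are singletons tends to $1$. This pattern is usually attributed to rapid population growth \citep{SH1991}. Here it occurs in a stationary population that never loses more than a twentieth of its range at once, since a set of diameter $L/4$ has area at most $\pi L^2/64$.

\citet{TV2009} suggested that structured models which admit multiple mergers should generically admit simultaneous ones. Theorem \ref{theo xi} confirms this for the island model with local recolonization. In Theorem \ref{theo star}, by contrast, a single merger involves the whole sample. That limit is not a time-homogeneous coalescent, because no merger occurs before a time of order $\log L$.

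Several questions remain open. Both models treat recolonization as instantaneous. Theorem \ref{theo xi} is proved for discs and for the nearest survivor rule, which by (\ref{hydro}) amounts to letting the number of sites per deme tend to infinity before $D$. Theorem \ref{theo star} gives an exact star only when $b=0$, and does not identify the constant in front of $\log L$. If routes fluctuate on the scale $L^{2/3}$, as is predicted for planar growth, we expect a star for all $b<4/3$, with height asymptotic to $\log L/\big(3a(\log2-\frac12)\big)$ for discs. Finally, the dimension matters. For balls in three dimensions, the calculation of Section \ref{first example} gives a mean logarithmic stretch of $\log2-\frac23>0$, so we do not expect Theorem \ref{theo star} to hold there.

\end{document}
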